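\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}
\title[Symmetries of an exotic $\CP^2$: a short proof]
{Symplectic symmetries of an exotic $\CP^2$: a short proof of the reduction to plumbed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W. Chen has shown that pseudofree symplectic $\Z_p$-actions, $p$ an odd prime, on a rational homology $\CP^2$ with positive canonical class correspond to certain symplectic fillings of twelve contact plumbed manifolds. We give a short proof. The minimal resolution of the quotient has the cohomology lattice of a toric surface, with the positive cone reversed, and the Riemann--Roch theorem on that surface replaces the case analysis of singular invariant curves. The proof also shows that the rotation numbers are linear, that $p\leq 11$, and that six of the twelve manifolds suffice. We make one correction to the fundamental group condition in the original statement.
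\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

It is not known whether some exotic smooth structure on $\CP^2$ carries a symplectic form. Yau \cite{Y} excluded K\"ahler examples, and by Taubes \cite{T1,T2} a symplectic manifold $(M,\omega)$ homeomorphic to $\CP^2$ is exotic exactly when its canonical class is \emph{positive}, that is, $K_M\cdot[\omega]>0$. Among $\Q$-homology $\CP^2$'s this inequality does occur, on the fake projective planes, whose automorphisms of prime order have order $3$ or $7$ \cite{Ke}. Chen \cite{C2} recently translated the existence of symplectic examples with a symmetry of odd prime order into a filling problem for twelve contact $3$-manifolds. The purpose of this paper is to give a short proof of that theorem.

Chen's twelve weighted graphs \cite[Figure 1]{C2} are recorded in Table \ref{graphs}. The first subscript of each is an odd prime $p$, and we write $G=\Z_p$. A graph $\Gamma$ describes a surface $F$ of genus $g$ together with three disjoint chains of spheres. The symbol $[e_1,\dots,e_s]$ stands for a chain with self-intersections $-e_1,\dots,-e_s$, and also for the continued fraction $e_1-1/(e_2-\cdots)$. Each dot over an entry is one intersection point of that sphere with $F$.

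\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.25}
\[
\begin{array}{l|cr|lll|l}
\Gamma & g & F^2 & \multicolumn{3}{c|}{\text{chains}} & \text{rotation numbers}\\ \hline
\Gamma_3 & 7 & 6 & [\dot2,\dot2] & [\dot2,\dot2] & [\dot2,\dot2] & (1,2),(1,2),(1,2)\\
\Gamma_5 & 3 & 2 & [\dot2,2,2,\dot2] & [\ddot3,2] & [\ddot3,2] & (1,4),(4,3),(1,2)\\
\Gamma_{7,1} & 1 & 0 & [\dot3,2,2] & [\dot3,2,2] & [\dot3,2,2] & (1,3),(2,6),(4,5)\\
\Gamma_{7,2} & 3 & 2 & [\dot2,2,2,2,2,\dot2] & [\dot2,4] & [\dot2,4] & (1,6),(5,6),(2,1)\\
\Gamma_{7,5} & 1 & 0 & [\ddot3,2,2] & [\ddot3,2,2] & [\ddot3,2,2] & (1,3),(2,6),(4,5)\\
\Gamma_{11,2} & 0 & -1 & [\dot4,3] & [\ddot3,2,2,2,2] & [2,\ddot3,2,2] & (1,3),(2,10),(9,8)\\ \hline
\Gamma_{7,3} & 2 & 1 & [3,\dot2,2] & [\dot3,2,\dot2] & [\dot3,\dot2,2] & (3,2),(2,6),(6,4)\\
\Gamma_{7,4} & 1 & 0 & [\ddot4,\dot2] & [\ddot4,2] & [2,2,2,\dot2,2,2] & (4,1),(3,6),(3,4)\\
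\Gamma_{11,1} & 0 & -1 & [2,\dot3,2,2] & [\dot3,2,2,2,2] & [\dot3,4] & (2,3),(2,10),(3,1)\\
\Gamma_{13,1} & 0 & -1 & [\dot3,2,2,2,2,2] & [\dot2,3,3] & [\dot5,2,2] & (1,6),(1,8),(6,5)\\
\Gamma_{13,2} & 1 & 0 & [4,\dot2,2,2] & [4,\dot2,2,2] & [4,\dot2,2,2] & (4,3),(10,1),(12,9)\\
\Gamma_{19} & 1 & 0 & [\dot2,3,2,3] & [\dot2,3,2,3] & [\dot2,3,2,3] & (1,12),(11,18),(7,8)
\end{array}
\]
\caption{The twelve graphs.}\label{graphs}
\end{table}

By Li and Mak \cite{LM}, the symplectic plumbing $P_\Gamma$ can be given a concave boundary $(Y_\Gamma,\xi_{LM})$. Contracting the three chains turns $P_\Gamma$ into a symplectic orbifold $\overline P_\Gamma$. This is the quotient of a symplectic manifold $\tilde P_\Gamma$ by a $G$-action with three fixed points, whose rotation numbers (tangential weights) are those in the table; see Lemma \ref{cover}. Let $\tilde Y_\Gamma\to Y_\Gamma$ be the resulting covering of boundaries, and $\rho:\pi_1(Y_\Gamma)\to G$ its monodromy. For a strong symplectic filling $W$ of $(Y_\Gamma,\xi_{LM})$, consider the following conditions.
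\begin{itemize}
\item[(i)] $\rho$ extends to $\pi_1(W)$. We write $\tilde W\to W$ for the covering defined by the extension.
\item[(ii)] $H_1(W;\Q)=0$, and $H_2(Y_\Gamma;\Q)\to H_2(W;\Q)$ is an isomorphism.
\item[(iii)] $H_1(\tilde W;\Q)=0$.
\item[(iv)] $\pi_1(\tilde W)$ is normally generated by the image of the kernel of $\pi_1(\tilde Y_\Gamma)\to\pi_1(\tilde P_\Gamma)$.
\end{itemize}

\begin{theorem}\label{main}
(1) Let $\Gamma$ be any of the twelve graphs, and let $W$ satisfy (i) and (ii). Then $M_\Gamma=\tilde W\cup\tilde P_\Gamma$ is a closed symplectic $4$-manifold with a pseudofree symplectic $G$-action, whose quotient is $W\cup\overline P_\Gamma$. It has positive canonical class, Euler characteristic $3$ and signature $1$, and so lies on the Bogomolov--Miyaoka--Yau line. It is a $\Q$-homology $\CP^2$ if and only if (iii) holds, and an exotic $\CP^2$ if and only if (iii) and (iv) hold.

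(2) Let $M$ be a symplectic $\Q$-homology $\CP^2$ with positive canonical class and a pseudofree symplectic $\Z_p$-action, $p$ an odd prime. Then $M$ is equivariantly diffeomorphic to $M_\Gamma$ for one of the first six graphs $\Gamma$ of Table \ref{graphs}, with subscript $p$, and a filling $W$ satisfying (i)--(iii). If $M$ is an exotic $\CP^2$, then $W$ also satisfies (iv).
\end{theorem}

A symplectic action of prime order on an exotic $\CP^2$ is pseudofree and of odd order \cite[Section 4]{C1}. Hence an exotic $\CP^2$ with a nontrivial periodic symplectomorphism exists if and only if one of six contact manifolds has a filling satisfying (i)--(iv).

\begin{remark}\label{correction}
Theorem \ref{main} is \cite[Theorem 1.1]{C2}, with six graphs instead of twelve in part (2), and with one correction. Condition (iv) of \cite{C2} has a second clause: the kernel of $\pi_1(\tilde Y_\Gamma)\to\pi_1(\tilde W)$ should map onto $\pi_1(\tilde P_\Gamma)$. The two clauses together are said there to be equivalent to $\pi_1(M_\Gamma)=1$, by van Kampen's theorem. That theorem gives equivalence with the first clause alone, so the second is not needed to produce an exotic $\CP^2$. The second clause follows from the first when $\pi_1(\tilde Y_\Gamma)\to\pi_1(\tilde W)$ is onto. It is not a formal consequence of simple connectivity, as one sees by splitting $S^3$ into a solid torus and the exterior of a nontrivial knot, and we neither prove nor claim that it is necessary in general.
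\end{remark}

The substance of Theorem \ref{main} is the classification below, which sharpens \cite[Theorem 1.3]{C2}. Let $\J$ be the space of $G$-invariant, $\omega$-compatible almost complex structures on $M$ that are integrable near the fixed points. A local branch of a curve has \emph{type} $(\alpha,\beta)$ if its link is the $(\alpha,\beta)$ torus knot; it is smooth when $\alpha$ or $\beta$ is $1$.

\begin{theorem}\label{curves}
Let $M$ be as in Theorem \ref{main}(2). Then $p\in\{3,5,7,11\}$, and the rotation numbers are those of a linear action on $\CP^2$. For generic $J\in\J$ there are an irreducible $G$-invariant $J$-holomorphic curve $C$ and a graph $\Gamma$ with subscript $p$, among the first six of Table \ref{graphs}, with the following properties.
\begin{itemize}
\item[(1)] For some generator of $G$, the rotation numbers are those listed for $\Gamma$.
\item[(2)] In the minimal resolution of $M/G$, the proper transform of $C/G$ and the exceptional curves form a normal crossing divisor with graph $\Gamma$.
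\item[(3)] $C$ contains the three fixed points and is embedded elsewhere, and $K_M=\frac3d[C]$. The number $d$, the genus of $C$ and its branches at the fixed points are as in Table \ref{branches}. Branches listed as $(\alpha,\beta)$ and $(\alpha',\beta')$ at the same point meet with multiplicity $\min(\alpha\beta',\alpha'\beta)$.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\footnotesize
\renewcommand{\arraystretch}{1.3}
\setlength{\arraycolsep}{3.5pt}
\[
\begin{array}{l|cc|lll|r|r}
\Gamma & d & \text{genus} & \multicolumn{3}{c|}{\text{branches at the three fixed points}} & C\cdot C=d^2 & K\cdot C=3d\\ \hline
\Gamma_3 & 6 & 25 & (1,2)_1(2,1)_2 & (1,2)_1(2,1)_2 & (1,2)_1(2,1)_2 & 18{+}6{+}6{+}6 & 18{+}0{+}0{+}0\\
\Gamma_5 & 6 & 23 & (1,4)_1(4,1)_4 & (1,2)_4^2 & (1,2)_1^2 & 10{+}10{+}8{+}8 & 10{+}0{+}4{+}4\\
\Gamma_{7,1} & 3 & 10 & (1,3)_1 & (1,3)_4 & (1,3)_2 & 0{+}3{+}3{+}3 & 0{+}3{+}3{+}3\\
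\Gamma_{7,2} & 6 & 27 & (1,6)_1(6,1)_6 & (1,4)_3 & (1,4)_4 & 14{+}14{+}4{+}4 & 14{+}0{+}2{+}2\\
\Gamma_{7,5} & 6 & 19 & (1,3)_1^2 & (1,3)_4^2 & (1,3)_2^2 & 0{+}12{+}12{+}12 & 0{+}6{+}6{+}6\\
\Gamma_{11,2} & 6 & 15 & (1,3)_1 & (1,5)_6^2 & (2,3)_{10}^2 & -11{+}3{+}20{+}24 & -11{+}7{+}10{+}12\\ \hline
\Gamma_{7,3} & 6 & 23 & (3,2)_1 & (1,3)_4(5,1)_6 & (1,3)_6(3,2)_4 & 7{+}6{+}10{+}13 & 7{+}2{+}4{+}5\\
\Gamma_{7,4} & 6 & 19 & (1,2)_2^2(4,1)_1 & (1,2)_5^2 & (4,3)_6 & 0{+}16{+}8{+}12 & 0{+}10{+}8{+}0\\
\Gamma_{11,1} & 2 & 5 & (2,3)_1 & (1,5)_6 & (1,4)_4 & -11{+}6{+}5{+}4 & -11{+}6{+}5{+}6\\
\Gamma_{13,1} & 2 & 6 & (1,6)_1 & (1,8)_1 & (1,3)_{11} & -13{+}6{+}8{+}3 & -13{+}6{+}4{+}9\\
\Gamma_{13,2} & 6 & 19 & (4,3)_1 & (4,3)_3 & (4,3)_9 & 0{+}12{+}12{+}12 & 0{+}6{+}6{+}6\\
\Gamma_{19} & 6 & 28 & (1,12)_1 & (1,12)_7 & (1,12)_{11} & 0{+}12{+}12{+}12 & 0{+}6{+}6{+}6
\end{array}
\]
\caption{The curve $C$ lying over $F$. An exponent $2$ indicates two branches of the same type. The subscripts and the last two columns are used in Lemma \ref{cover}.}\label{branches}
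\end{table}

These six possibilities are Cases (1), (2), (3)(i), (3)(ii), (3)(v) and (4)(ii) of \cite[Theorem 1.3]{C2}. The proof there starts from an invariant curve in the class $2K_M$, deduces $p<57$, and examines the possible singularities of the curve one prime at a time. We work instead on the resolution $X$ of $M/G$, where the relevant curves are smooth. Two congruences show that the rotation numbers are linear. For $p\geq5$ it follows that $X$ has the same cohomology lattice, canonical class and exceptional classes as the toric resolution $X_0$ of $\CP^2/G$, except that the sign of the degree is reversed. Riemann--Roch on $X_0$ then shows that, for generic $J$, every nonexceptional curve in $X$ has degree at least $3$. A curve of degree $4$ therefore cannot break into two such curves. We find one of genus $K_X^2+2$, so $K_X^2\geq-2$, and this leaves five sets of rotation numbers. For each of them one explicit class of degree $6$ yields the divisor.

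\begin{remark}
Several ingredients are borrowed. The use of wall crossing and Taubes's theorem to find invariant curves in this setting is due to Chen \cite{C1}, and Section \ref{fillings} follows the cut-and-paste argument of \cite{C2}, apart from the calculation of the signature and the canonical class and the uniqueness of $\rho$. Keum \cite{Ke} studied resolved quotients of fake projective planes. Edmonds and Ewing \cite{EE} proved that rotation numbers on $\CP^2$ are linear up to a sign at each fixed point, and Baraglia \cite{Ba} determined the weights of equivariant line bundles when $H_1(M;\Z)=0$. We need the signs and must allow torsion, so we give a direct proof. It uses the expansion of the $G$-signature formula due to Hambleton, Lee and Madsen \cite{HLM}; for the congruences involved see also \cite{AH,Ba}. Lemma \ref{nef} rests on Artin's inequality for rational singularities \cite{Ar}, and is in the spirit of the work of McDuff and Opshtein \cite{MO}. No result of \cite{C2} or \cite{EE} is used, nor any Seiberg--Witten theory of orbifolds.
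\end{remark}

Section \ref{model} constructs the toric model. Theorem \ref{curves} is proved in Section \ref{classification}, and Theorem \ref{main} in Section \ref{fillings}.

\section{Rotation numbers and the resolved quotient}\label{model}

In this section and the next, $M$ is as in Theorem \ref{main}(2). Cohomology classes are taken modulo torsion and identified with their Poincar\'e duals. Since $K_M^2=2\chi+3\sigma=9$, we have $K_M=3L$, where $L$ generates $H^2(M;\Z)$ and $L\cdot[\omega]>0$. The class $dL$ is said to have \emph{degree} $d$.

\subsection{Linearity of the rotation numbers}

Fix a generator $\gamma$ of $G$ and put $\zeta=e^{2\pi i/p}$. The action is trivial on rational cohomology, so it has three fixed points $x_1,x_2,x_3$. Let $\zeta^{a_i},\zeta^{b_i}$ be the eigenvalues of $\gamma$ on the complex vector space $T_{x_i}M$. The $G$-signature theorem \cite{AS} gives
\begin{equation}\label{sign}
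\sum_{i=1}^3\frac{(\zeta^{a_i}+1)(\zeta^{b_i}+1)}{(\zeta^{a_i}-1)(\zeta^{b_i}-1)}=1 .
\end{equation}
An equivariant line bundle has a weight vector $y\in\F_p^3$, where $\gamma$ acts by $\zeta^{y_i}$ on the fiber at $x_i$. If two such bundles have degrees $d,d'$ and weights $y,y'$, the localization theorem in equivariant cohomology (\cite[III.3]{tD}; the formula is written out in \cite[Section 3]{Ba}) gives
\begin{equation}\label{loc}
\langle y,y'\rangle:=\sum_{i=1}^3\frac{y_iy_i'}{a_ib_i}=dd'\quad\text{in }\F_p .
\end{equation}

\begin{lemma}\label{linear}
There are distinct $w_1,w_2,w_3\in\F_p$ such that $\{a_i,b_i\}=\{w_j-w_i,\,w_k-w_i\}$ whenever $\{i,j,k\}=\{1,2,3\}$. If $p\geq5$, an equivariant line bundle of degree $d$ with weights $y$ exists if and only if $y_i-dw_i$ is independent of $i$.
\end{lemma}

\begin{proof}
If $p=3$, a term of \eqref{sign} equals $\frac13$ when $a_i\neq b_i$ and $-\frac13$ otherwise. So $\{a_i,b_i\}=\{1,2\}$ for all $i$, and we take $w=(0,1,-1)$.

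Let $p\geq 5$. The canonical bundle is equivariant of degree $3$, and the tensor product of the $G$-translates of a bundle of degree $1$ is equivariant of degree $p$. Hence there is an equivariant bundle of degree $1$; let $w$ be its weight vector. The trivial bundle twisted by a character has degree $0$ and weight vector any multiple of $\one=(1,1,1)$, so we may assume $\sum w_i=0$. By \eqref{loc}, $\langle w-w_j\one,\,w-w_k\one\rangle=1$, that is,
\begin{equation}\label{product}
a_ib_i=(w_j-w_i)(w_k-w_i).
\end{equation}
In particular the $w_i$ are distinct. The form $\langle\,,\rangle$ is nondegenerate, so the vectors orthogonal to both $\one$ and $w$ are the multiples of $\one$. For a bundle of degree $d$ and weights $y$, the vector $y-dw$ is one of them. This proves the second assertion. Applied to the canonical bundle, it gives a constant $c$ with
\begin{equation}\label{sum}
a_i+b_i=c-3w_i=(w_j-w_i)+(w_k-w_i)+c .
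\end{equation}
It remains to show that $c=0$.

Suppose $p\geq11$. The $p$-th cyclotomic polynomial is $(t-1)^{p-1}$ modulo $p$, so $\zeta\mapsto e^{2\theta}$ defines a ring homomorphism $\Z[\zeta]\to\F_p[\theta]/(\theta^5)$. After multiplication by $(\zeta-1)^2$, every term of \eqref{sign} lies in $\Z[\zeta]$. Apply the homomorphism and divide by the unit $(e^{2\theta}-1)^2/\theta^2$, to obtain $\sum\theta^2\coth(a_i\theta)\coth(b_i\theta)=\theta^2$. As $x\coth x=1+\frac{x^2}3-\frac{x^4}{45}+\cdots$, the coefficient of $\theta^4$ gives
\[
0=\sum_i\frac{a_i^4+b_i^4-5a_i^2b_i^2}{a_ib_i}=\sum_i\Bigl(\frac{(a_i+b_i)^4}{a_ib_i}-4(a_i+b_i)^2-3a_ib_i\Bigr).
\]
Put $s=\frac12\sum w_i^2$. By \eqref{product}, $\sum a_ib_i=3s$, and $\sum w_i^m/a_ib_i$ equals $0,0,1,0,s$ for $m=0,\dots,4$. Substituting \eqref{sum}, we find
\[
0=(54c^2+81s)-4(3c^2+18s)-9s=42c^2,
\]
so $c=0$.

For $p=5$ or $7$ we use instead that $(a_i-b_i)^2=c^2-6cw_i+(w_j-w_k)^2$ is a square. After reordering and changing $\gamma$, either $w=(0,1,-1)$, or $p=7$ and $w=(1,2,4)$. In the first case the three squares are $c^2+4$ and $c^2\pm6c+1$. For $p=5$ and $c=\pm1,\pm2$ these include the nonsquare $3$. For $p=7$ and $c=\pm1,\pm2,\pm3$ they include the nonsquares $5,3,6$ respectively. In the second case the squares are $w_i^2(z_i^2+z_i+4)$ with $z_i=c/w_i$. If $c\neq0$, some $z_i$ is $1$ or $-2$, and then $z_i^2+z_i+4=6$ is a nonsquare.
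\end{proof}

\subsection{The minimal resolution}\label{resolution}

We recall the local picture \cite[III.5]{BHPV}, \cite[Section 2.6]{Fu}. Let $\gamma$ act on $\C^2$ by $(u,v)\mapsto(\zeta^au,\zeta^bv)$, where $b\equiv qa$ and $0<q<p$. The minimal resolution of $\C^2/G$ contains a chain of spheres $E_1,\dots,E_s$ with $E_j^2=-e_j\leq-2$, where $p/q=[e_1,\dots,e_s]$. Reversing the chain inverts $q$ modulo $p$. Let $\alpha_j$ and $\beta_j$ be the numerators of $[e_1,\dots,e_{j-1}]$ and $[e_{j+1},\dots,e_s]$, an empty fraction having numerator $1$.
\begin{itemize}
\item[(a)] The inverse of the intersection matrix has entries $-\min(\alpha_j\beta_k,\alpha_k\beta_j)/p$. The first diagonal entry is $-q/p$.
\item[(b)] The canonical class is $-\sum_j\bigl(1-\frac{\alpha_j+\beta_j}p\bigr)E_j$.
\item[(c)] The functions $u^p,v^p$ vanish along $E_j$ to the coprime orders $\alpha_j,\beta_j$. Hence a small disc transverse to $E_j$ and missing the other spheres lifts to a single branch in $\C^2$, of type $(\alpha_j,\beta_j)$. The monodromy of the covering around its boundary is $\gamma^t$, where $t(a,b)\equiv(\alpha_j,\beta_j)$ modulo $p$. By (a), disjoint discs at $E_j$ and $E_k$ lift to branches meeting with multiplicity $\min(\alpha_j\beta_k,\alpha_k\beta_j)$.
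\end{itemize}
The branches in Table \ref{branches} are obtained from Table \ref{graphs} by rule (c), and their subscripts are the numbers $t$.

Given $J\in\J$, linearize the action holomorphically near each $x_i$, and let $X\to M/G$ be the minimal resolution. It inherits an almost complex structure, again called $J$.

\begin{lemma}\label{form}
$J$ is compatible with a symplectic form on $X$.
\end{lemma}

\begin{proof}
Near $x_i$ write $\omega=dd^c\varphi$, where $\varphi$ is invariant and has a nondegenerate minimum $0$ at $x_i$. Fix a small $\delta>0$, and replace $\varphi$ by $h(\varphi)$, where $h$ is convex, constant near $0$, and equal to the identity on $[\delta,\infty)$. This gives a smooth, closed, semipositive $(1,1)$-form $\omega'$ on $X$, equal to $\omega$ outside the sets $\{\varphi<\delta\}$. Choose a divisor $Z$ supported on the exceptional curves and having positive intersection with each of them. The bundle $\mathcal O(Z)$ is relatively ample, and is trivial away from those curves. It therefore has a metric whose curvature form $\eta$ is positive on $\{\varphi\leq\delta\}$ and vanishes outside $\{\varphi\leq2\delta\}$. Take $\omega'+\epsilon\eta$ with $\epsilon>0$ small.
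\end{proof}

From now on $E_1,\dots,E_r$ denote all the exceptional curves of $X$, and $K=K_X$. We have $b_1(X)=0$ and an orthogonal decomposition
\[
H^2(X;\Q)=\Q\ell\oplus\langle E_1,\dots,E_r\rangle,\qquad \ell^2=1/p,
\]
where $\ell$ comes from the class on $M/G$ that lifts to $L$. Thus $b_2^+(X)=1$, and
\begin{equation}\label{Ksquare}
K^2=2\chi(X)+3\sigma(X)=9-r,\qquad K\cdot E_j=e_j-2 .
\end{equation}
The \emph{degree} of a class on $X$ is its coefficient of $\ell$. So $\deg K=3$ and $\deg E_j=0$. A nonexceptional irreducible $J$-curve $F$ has positive degree, because the invariant $J$-curve over it in $M$ has class $(\deg F)L$ and positive area.

\subsection{A toric model for the cohomology}

Let $p\geq5$, and let $G$ act on $\CP^2$ with the weights $w_1,w_2,w_3$ of Lemma \ref{linear}. The minimal resolution $X_0$ of $\CP^2/G$ is a smooth projective toric surface with the same three chains as $X$. We let the \emph{tautological} bundle $\mathcal O(-1)$ play the role of $L$: it has weights $w$, and the canonical class is three times its class. Define $\ell$ and the degree on $X_0$ accordingly. Then every nonexceptional irreducible curve in $X_0$ has \emph{negative} degree.

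\begin{lemma}\label{lattice}
The isometry $H^2(X;\Q)\to H^2(X_0;\Q)$ matching $\ell$ and the $E_j$ takes $K$ to $K_{X_0}$, and takes $H^2(X;\Z)$ onto $H^2(X_0;\Z)=\operatorname{Pic}(X_0)$.
\end{lemma}

\begin{proof}
A class is determined by its degree and its products with the $E_j$, so the canonical classes correspond. Identify neighborhoods of the fixed points in $M$ and $\CP^2$ equivariantly, and with them neighborhoods $N_i$ of the chains in $X$ and $X_0$.

Let $A$ be a line bundle on $X$, of degree $d$. Away from the chains it lifts to an equivariant bundle on $M\setminus\{x_1,x_2,x_3\}$. On a punctured ball every equivariant line bundle is a trivial one twisted by a character. So the lift extends to an equivariant bundle on $M$, of degree $d$. By Lemma \ref{linear}, a twist of $\mathcal O(-d)$ by a character has the same weights. This twist descends to the complement of the chains in $X_0$, where it is isomorphic to $A$ on the overlap with each $N_i$. Gluing it to the bundles $A|_{N_i}$ gives a line bundle on $X_0$ with the same degree as $A$ and the same products with the $E_j$. The same argument works with $X$ and $X_0$ interchanged.
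\end{proof}

We use this isometry to identify the two lattices.

\section{The group orders and the invariant curves}\label{classification}

\subsection{Curves in the resolution}

For $B\in H^2(X;\Z)$ put $I(B)=B^2-K\cdot B$. We call an irreducible nonexceptional $J$-curve \emph{good} if it is embedded and meets $\bigcup E_j$ transversely, away from the double points of the chains. Fix $J$ on small closed invariant balls around the $x_i$ on which it is integrable. \emph{Generic} refers to a residual set of choices of $J$ outside these balls, where $G$ acts freely.

\begin{lemma}\label{generic}
For generic $J$, every irreducible nonexceptional $J$-curve $F\subset X$ has $I(F)\geq0$, and $F$ is good if $I(F)=0$.
\end{lemma}

\begin{proof}
By the maximum principle, $F$ enters the open set on which $J$ may be varied. So the standard transversality theorem applies \cite[Chapter 3]{MS}: the simple curves of genus $h$ in the class of $F$ form a manifold of real dimension $2(h-1-K\cdot F)$. By the adjunction inequality \cite[Appendix E]{MS}, this number is at most $I(F)$, with equality only for embedded curves. Moreover, evaluation of $1$-jets is a submersion on the universal moduli space, including at points where $J$ is held fixed (\cite[Section 6]{CM}; see \cite[Appendix A]{W} for arbitrary genus). Hence tangency to some $E_j$, and passage through a double point of a chain, are conditions of real codimension $2$. For generic $J$ they do not occur in dimension $0$.
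\end{proof}

Fix a generic $J$. Call $B\in H^2(X;\Z)$ \emph{admissible} if $I(B)=0$ and $B\cdot E_j\geq0$ for all $j$. For instance, $K$ is admissible. By adjunction, a good curve in an admissible class $B$ has genus $K\cdot B+1$.

\begin{lemma}\label{nef}
Suppose that $B$ is admissible and $B=F+Z$, where $F$ is an irreducible nonexceptional $J$-curve and $Z=\sum z_jE_j$ with integers $z_j\geq0$. Then $Z=0$ and $F$ is good.
\end{lemma}

\begin{proof}
We have $0\leq I(F)=-2B\cdot Z+Z^2+K\cdot Z\leq Z^2+K\cdot Z$. With $z_0=z_{s+1}=0$, the contribution of a chain $E_1,\dots,E_s$ to $Z^2+K\cdot Z$ is
\[
-\sum_{j=1}^s(e_j-2)z_j(z_j-1)-\sum_{j=0}^s(z_{j+1}-z_j)^2,
\]
which is negative unless all its $z_j$ vanish. So $Z=0$ and $I(F)=0$.
\end{proof}

The next lemma is the main use of the toric model.

\begin{lemma}\label{gap}
Every irreducible nonexceptional $J$-curve $F\subset X$ has degree at least $3$. If its degree is $3$, then $F$ is a good curve in the class $K$.
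\end{lemma}

\begin{proof}
Let $d=\deg F>0$. If $p=3$, all $e_j$ equal $2$, so $K=3\ell$ and $0\leq I(F)\leq\frac13d^2-d$, the second inequality being strict unless $F=d\ell$. The lemma follows in this case.

If $p\geq5$, regard $F$ as a divisor class on the rational surface $X_0$. By Riemann--Roch,
\[
h^0(X_0,F)+h^0(X_0,K-F)\geq 1+\tfrac12I(F)\geq1 .
\]
Effective divisors on $X_0$ have degree at most $0$, so the first term vanishes. Hence $K-F$ is represented by an effective divisor $Z$ on $X_0$, and $d\geq3$. If $d=3$, then $Z$ has degree $0$ and is supported on the $E_j$. Now apply Lemma \ref{nef} with $B=K$.
\end{proof}

Curves will be supplied by the following standard consequence of the wall crossing formula \cite{KM,LL}, the conjugation symmetry of the Seiberg--Witten invariants, and Taubes's theorem \cite{T2}.
\begin{quote}
\emph{On a closed symplectic $4$-manifold with $b_1=0$ and $b_2^+=1$, let $J$ be any compatible almost complex structure, and let $B$ be an integral class with $B^2-K\cdot B\geq0$. Then $B$ or $K-B$ is represented by a finite, possibly empty, sum of irreducible $J$-curves with positive integer multiplicities.}
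\end{quote}
It applies to $X$ by Lemma \ref{form}.

\begin{lemma}\label{exist}
Let $B$ be admissible, of degree $4$ or $6$. Then one of the following holds:
\begin{itemize}
\item[(1)] $B$ is represented by a good curve;
\item[(2)] $\deg B=6$, the class $K$ is represented by a good curve, and $B-2K$ is a nonnegative combination of the $E_j$.
\end{itemize}
\end{lemma}

\begin{proof}
The class $K-B$ has negative degree, so it is not a sum of $J$-curves. Therefore $B=F_1+\dots+F_m+Z$, where the $F_i$ are irreducible nonexceptional curves, possibly repeated, and $Z$ is a sum of exceptional curves. By Lemma \ref{gap}, $m$ is $1$ or $2$. If $m=1$, Lemma \ref{nef} gives (1). If $m=2$, both $F_i$ have degree $3$, and Lemma \ref{gap} gives (2).
\end{proof}

\subsection{Bounding the order}

\begin{lemma}\label{eleven}
If $p\geq5$, then $K^2\geq-2$; equivalently, $r\leq11$.
\end{lemma}

\begin{proof}
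The toric boundary of $X_0$ is a cycle in which the three chains alternate with the proper transforms $H_1,H_2,H_3$ of the images of the coordinate lines. Let $H$ be one of the $H_i$. It has degree $-1$. If the two adjacent chains, read starting from $H$, have values $p/q$ and $p/q'$, then $H^2=(1-q-q')/p$ by \S\ref{resolution}(a). This is an integer strictly between $-2$ and $0$, so
\begin{equation}\label{lines}
H^2=K\cdot H=-1,\qquad q+q'=p+1 .
\end{equation}
We can choose $H$ with $q>q'$. Otherwise every chain would have $q=(p+1)/2$ from both ends, and $q^2\equiv1$ would force $p=3$. Then $q>p/2>q'$, so the first chain begins with a $(-2)$-curve and the second does not.

Let $T$ be the sum of $H$ and the maximal string of $(-2)$-curves at the beginning of the first chain. Then $T^2=K\cdot T=-1$. Also $T\cdot E_j\leq0$, except for the one or two exceptional curves adjacent to $T$, and for these $T\cdot E_j=1\leq K\cdot E_j$. Hence $K-T$ is admissible, of degree $4$; it is an integral class on $X$ by Lemma \ref{lattice}. By Lemma \ref{exist} it is represented by a good curve, whose genus is $K\cdot(K-T)+1=K^2+2$. A genus is nonnegative.
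\end{proof}

\begin{lemma}\label{five}
Up to reordering, translation and change of generator, either $w=(0,1,-1)$ and $p\in\{3,5,7\}$, or $w=(0,1,3)$ and $p\in\{7,11\}$.
\end{lemma}

\begin{proof}
We may assume $p\geq5$. On $X_0$ we have $K=-\sum H_i-\sum E_j$. Multiplying by $K$ and using \eqref{Ksquare} and \eqref{lines} gives $9-r=3-\sum(e_j-2)$, that is,
\[
\sum_{j=1}^r(e_j-1)=2r-6\leq16 .
\]
So one of the three chains has $\sum(e_j-1)\leq5$. It is obtained from $[2]$ in at most four steps, each of which raises the first entry by $1$ or prefixes a $2$. Write the value of a chain as $(x+y)/x$. These steps replace $(x,y)$ by $(x,x+y)$ or $(x+y,y)$. Starting from $(1,1)$, the sorted pair is successively bounded by $(1,2),(2,3),(3,5),(5,8)$. Hence $p\leq13$.

Normalize $w=(0,1,\lambda)$. Reordering identifies $\lambda$ with $1-\lambda$ and $1/\lambda$. For $p\leq13$ the classes are represented by $\lambda=-1$, by $\lambda=3$ if $p\geq7$, and by $\lambda=4$ if $p=13$. For $\lambda=-1$ the chains are a string of $p-1$ twos and two copies of $[\frac{p+1}2,2]$, so $r=p+3$ and $p\leq7$. For $p=13$ the chains are $[5,2,2]$, $[3,2,2,2,2,2]$, $[3,3,2]$ if $\lambda=3$, and three copies of $[4,2,2,2]$ if $\lambda=4$. Both have $r=12$, contrary to Lemma \ref{eleven}.
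\end{proof}

\subsection{Identification of the invariant curve}

\begin{proof}[Proof of Theorem \ref{curves}]
In each case of Lemma \ref{five}, the rotation numbers and the chains are those of the graph in the last column below. Let $A_i$ be the sum of the curves in the $i$-th chain, and define a class $B$ of degree $6$ as shown. In the third row, $E$ and $E'$ are the two $(-4)$-curves.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{r|l|r|l|c|l}
p & w & K^2 & B & B^2=K\cdot B & \Gamma\\ \hline
3 & (0,1,-1) & 3 & 2K-A_1-A_2-A_3 & 6 & \Gamma_3\\
5 & (0,1,-1) & 1 & 2K-A_1 & 2 & \Gamma_5\\
7 & (0,1,-1) & -1 & 2K-A_1+E+E' & 2 & \Gamma_{7,2}\\
7 & (0,1,3) & 0 & 2K & 0 & \Gamma_{7,5}\\
11 & (0,1,3) & -2 & 2K+A_1 & -1 & \Gamma_{11,2}
\end{array}
\]
From \eqref{Ksquare} one reads off that $B\cdot E_j$ is the number of dots over $e_j$ in Table \ref{graphs}, and that $B^2$ and $K\cdot B$ have the common value shown. So $B$ is admissible. If Lemma \ref{exist}(1) holds, we obtain a good curve $F$ of genus $B^2+1$, and $F\cup\bigcup E_j$ has graph $\Gamma$.

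Alternative (2) of Lemma \ref{exist} cannot hold in the first three rows, where $B-2K$ has a negative coefficient. It cannot hold in the last row, where a good curve in the class $K$ would have genus $-1$. In the fourth row it gives a good torus $F$ in the class $K$, with $F^2=0$ and $F\cdot E_j=e_j-2$. The graph is then $\Gamma_{7,1}$.

Let $C\subset M$ be the invariant curve over $F$. Its class is $dL$ with $d=\deg F$, and it is embedded away from the fixed points. Since $F$ meets every chain, $C$ contains all three fixed points, with the branches described in \S\ref{resolution}(c). The normalization of $C$ is a $p$-fold cover of $F$, totally ramified over the $k$ points where $F$ meets the chains. So $C$ is irreducible, and its genus $g_C$ is given by $2g_C-2=p(2g-2)+k(p-1)$. These are the data in Table \ref{branches}.
\end{proof}

\section{Passing between group actions and symplectic fillings}\label{fillings}

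\subsection{The concave plumbing and its cover}

We use the following results of Li and Mak \cite{LM}, which build on \cite{GS,Go}. Let $\Gamma$ be a connected graph whose intersection matrix is nonsingular and not negative definite. For suitable areas, the orthogonal symplectic plumbing $P_\Gamma$ has concave boundary, and the contact structure $\xi_{LM}$ on $Y_\Gamma=-\partial P_\Gamma$ depends only on $\Gamma$. If a closed symplectic $4$-manifold contains a symplectic divisor with positive normal crossings and graph $\Gamma$, then after a small isotopy of the divisor and a deformation of the symplectic form, the divisor has such a concave plumbing as a neighborhood.

Now let $\Gamma$ be any of the twelve graphs. Let $F^*=F+\sum c_jE_j$ be the rational class orthogonal to all the $E_j$. By \S\ref{resolution}(a) and (b), the $c_j$ are positive and
\begin{equation}\label{numbers}
\begin{aligned}
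p\,(F^*)^2&=pF^2+\sum\min(\alpha\beta',\alpha'\beta),\\
p\,K\cdot F^*&=p(2g-2-F^2)+\sum(p-\alpha-\beta).
\end{aligned}
\end{equation}
The first sum is over ordered pairs of branches, equal or not, at the same fixed point, and the second is over all branches. The last two columns of Table \ref{branches} evaluate the right-hand sides, giving the first term and then the contribution of each fixed point. The results are always $d^2$ and $3d$. In particular $(F^*)^2>0$, so the results of Li and Mak apply to $\Gamma$.

Each chain in $P_\Gamma$ has a toric neighborhood \cite{Sy}. Restoring the corner of its moment polygon replaces it by a neighborhood of the singular point of $\C^2/G$. This defines the symplectic orbifold $\overline P_\Gamma$, which agrees with $P_\Gamma$ outside those neighborhoods.

\begin{lemma}\label{cover}
There is a symplectic $G$-manifold $\tilde P_\Gamma$ with quotient $\overline P_\Gamma$ and with the rotation numbers of Table \ref{graphs}. This covering is unique up to a diffeomorphism of $\overline P_\Gamma$ preserving $\xi_{LM}$. The manifold $\tilde P_\Gamma$ is a regular neighborhood of an irreducible invariant singular surface $C$ of positive symplectic area, with $C\cdot C=d^2$ and $K\cdot C=3d$.
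\end{lemma}

\begin{proof}
Let $S$ be $F$ with a disc removed around each point where it meets a chain. Then $\overline P_\Gamma$ is the union of $S\times D^2$ and three cones $B^4/G$, glued along $\partial S\times D^2$. Cover the cones by balls with the listed rotation numbers. The monodromies around the circles of $\partial S$ are the subscripts in Table \ref{branches}. In each row they sum to $0$ modulo $p$, so the covering extends over $S\times D^2$. They are nonzero, so the cover of $S$ is connected. This defines $\tilde P_\Gamma$, and $C$ is the surface over $F$.

The class $F^*$ is represented by a rational cycle away from the neighborhoods of the chains, and the preimage of that cycle is homologous to $C$. So $C\cdot C$ and $K\cdot C$ are given by \eqref{numbers}. The area of $C$ is $p$ times that of $F^*$, which is positive because the $c_j$ are.

For uniqueness, note that two extensions over $S$ differ by an element of $H^1(S,\partial S;\Z_p)=H_1(S;\Z_p)$. A Dehn twist along a simple closed curve $c$ with monodromy $t$ changes the extension by $\pm t[c]$. If $t\neq0$, its powers realize all multiples of $[c]$. If $t=0$, we realize them using a curve parallel to a boundary circle and its band sum with $c$, both of which have nonzero monodromy. Thus any two extensions are related by a diffeomorphism $f$ supported in the interior of $S$. In the construction of \cite{GS,LM}, the contact structure on $S\times\partial D^2$ is the kernel of $d\theta+\mu$, where $\mu$ is a $1$-form on $S$ with $d\mu$ nowhere zero. Such forms $\mu$, with given germ along $\partial S$, make up a convex set. By Gray's theorem, $f\times\mathrm{id}$ is isotopic to a diffeomorphism preserving $\xi_{LM}$.
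\end{proof}

\subsection{Gluing and cutting}

The following observation applies to both $P_\Gamma$ and $\tilde P_\Gamma$. Homology has rational coefficients.

\begin{lemma}\label{homology}
Let $N=W\cup_YP$ be a closed oriented $4$-manifold, where $W$ is connected and $P$ is a regular neighborhood of a connected $2$-complex, with nondegenerate intersection form. Let $\iota:H_2(Y)\to H_2(W)$ be induced by inclusion. Then
\[
b_1(N)=b_1(W),\qquad b_2(N)=b_2(P)+\dim\operatorname{coker}\iota,
\]
and $\iota$ is injective if $b_1(W)=0$. Moreover, $\pi_1(N)$ is the quotient of $\pi_1(W)$ by the normal closure of the image of $\ker(\pi_1(Y)\to\pi_1(P))$.
\end{lemma}

\begin{proof}
Paths in $P$ can be pushed off the $2$-complex. So $Y$ is connected and $\pi_1(Y)\to\pi_1(P)$ is onto, and van Kampen's theorem gives the last assertion. By nondegeneracy, $H_2(P)\to H_2(P,Y)$ is an isomorphism. Hence $H_2(Y)\to H_2(P)$ is zero and $H_1(Y)\to H_1(P)$ is an isomorphism. The Mayer--Vietoris sequence now gives the Betti numbers. Finally, $\ker\iota$ is the image of $H_3(W,Y)=H^1(W)$.
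\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) After rescaling and inserting a piece of the symplectization, $W\cup\overline P_\Gamma$ is a closed symplectic orbifold. By (i) it is the quotient of $M_\Gamma$, which thus has an invariant symplectic form $\omega$ and three fixed points. By (ii) and Lemma \ref{homology}, $W\cup P_\Gamma$ has $b_1=0$, and its rational second homology has basis $F,E_1,\dots,E_r$. Contracting the chains, we see that $M_\Gamma/G$ has the rational homology of $\CP^2$. Therefore
\[
\chi(M_\Gamma)-3=p\bigl(\chi(M_\Gamma/G)-3\bigr)=0,
\]
and the invariant part of $H^2(M_\Gamma;\Q)$ is spanned by $[C]$. The canonical class is invariant, so Lemma \ref{cover} gives $K_{M_\Gamma}=\frac3d[C]$. Hence $K_{M_\Gamma}\cdot[\omega]>0$ and $2\chi+3\sigma=K_{M_\Gamma}^2=9$, so that $\sigma=1$.

Since $\chi=3$, the manifold $M_\Gamma$ is a $\Q$-homology $\CP^2$ exactly when $b_1(M_\Gamma)=0$. By Lemma \ref{homology} for $\tilde W\cup\tilde P_\Gamma$, this is equivalent to (iii), and $\pi_1(M_\Gamma)=1$ is equivalent to (iv). If $M_\Gamma$ is simply connected, it is homeomorphic to $\CP^2$ by Freedman's theorem \cite{Fr}. It is not diffeomorphic to $\CP^2$, which has no symplectic form with positive canonical class \cite{T1}.

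(2) By Theorem \ref{curves} and Lemma \ref{form}, the resolution $X$ contains a symplectic divisor with one of the first six graphs $\Gamma$. By Li and Mak, after a deformation we have $X=W\cup P_\Gamma$, where $W$ is a strong filling of $(Y_\Gamma,\xi_{LM})$. Contracting the chains gives $M/G=W\cup\overline P_\Gamma$ as smooth orbifolds. The part of $M$ over $\overline P_\Gamma$ has the rotation numbers of Table \ref{graphs}, so by Lemma \ref{cover} we may identify it with $\tilde P_\Gamma$. The part over $W$ is a $G$-covering extending $\tilde Y_\Gamma\to Y_\Gamma$. Thus (i) holds and $M=M_\Gamma$. Since $b_1(X)=0$ and $b_2(X)=r+1=b_2(P_\Gamma)$, Lemma \ref{homology} gives (ii). The assertions about (iii) and (iv) now follow from part (1).
\end{proof}

We end with the status of the six remaining graphs.

\begin{corollary}
If $\Gamma$ is $\Gamma_{7,3}$, $\Gamma_{11,1}$, $\Gamma_{13,1}$, $\Gamma_{13,2}$ or $\Gamma_{19}$, then $(Y_\Gamma,\xi_{LM})$ has no strong filling satisfying (i)--(iii). Any action obtained from such a filling for $\Gamma_{7,4}$ is also obtained, up to equivariant diffeomorphism, from one for $\Gamma_{7,2}$.
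\end{corollary}

\begin{proof}
Given such a filling, Theorem \ref{curves} applies to $M_\Gamma$, so $p\leq11$ and the rotation numbers are linear. The six rotation numbers of a linear action sum to $0$ modulo $p$, and those of $\Gamma_{7,3}$ and $\Gamma_{11,1}$ do not. Finally, $\Gamma_{7,4}$ has a chain of six $(-2)$-spheres, and $\Gamma_{7,2}$ is the only one of the first six graphs with such a chain.
\end{proof}

\end{document}
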